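# Vinberg's quantization problem: uniqueness for every regular shift, and existence for every shift in the classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_\mu\subset S(\mathfrak g)$ be the Mishchenko–Fomenko algebra of a complex simple Lie algebra. We prove that for every regular $\mu$, semisimple or not, $A_\mu$ is the Poisson centralizer of its elements of degree at most two and has exactly one quantization. We also prove the Feigin–Frenkel–Toledano Laredo conjecture for all $\mu$ in types $B$, $D$ and $G_2$, which completes it for the classical Lie algebras. The orthogonal case rests on a new formula for generators of the Feigin–Frenkel centre.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with adjoint group $G$, rank $r$ and Coxeter number $h$. Identify $\mathfrak g$ with $\mathfrak g^*$, so that $S(\mathfrak g)=\mathbb C[\mathfrak g]$. Let $P_1,\dots,P_r$ be basic invariants, of degrees $d_1\le\dots\le d_r=h$. For $\mu\in\mathfrak g$ write
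$$P_i(\mu+ux)=\sum_j P_{i,j}(x)\,u^j .$$
The $P_{i,j}$ with $1\le j\le d_i$ generate the Poisson-commutative *Mishchenko–Fomenko algebra* $A_\mu$. Vinberg [V] asked for a *quantization* of $A_\mu$, that is, a commutative subalgebra of $U(\mathfrak g)$ whose associated graded algebra is $A_\mu$.

There is a natural candidate. Put $X[k]=Xt^k$ and $\mathfrak g_-=t^{-1}\mathfrak g[t^{-1}]$. The *Feigin–Frenkel centre* $\mathfrak z\subset U(\mathfrak g_-)$ is the commutative algebra of $\mathfrak g[t]$-invariants in the vacuum module at the critical level. Define a homomorphism
$$\rho:U(\mathfrak g_-)\to U(\mathfrak g)[u],\qquad X[-k]\mapsto Xu^k+\delta_{k,1}\,\mu(X),$$
and let $\mathcal A_\mu$ be generated by the coefficients of all $\rho(S)$, $S\in\mathfrak z$. This algebra is commutative and commutes with the centralizer $\mathfrak g_\mu$.

### Previous results

*Existence.* One has $\operatorname{gr}\mathcal A_\mu=A_\mu$ for regular semisimple $\mu$ by Rybnikov [R2], and for all regular $\mu$ by Feigin, Frenkel and Toledano Laredo. They conjectured that it holds for every $\mu$ [FFT, Conjecture 1]. This *FFTL conjecture* was proved in type $A$ by Futorny and Molev [FM], and in type $C$ by Molev and Yakimova [MY].

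*Uniqueness.* Tarasov [T] proved uniqueness for $\mathfrak{gl}_n$ and regular semisimple $\mu$. Rybnikov [R1] proved it in all types for semisimple $\mu$ outside a countable union of proper subvarieties, by showing that $A_\mu$ is then the centralizer of its quadratic part.

### New results

Let $Q_\mu$ be the span of the $P_{i,1}$ and $P_{i,2}$, and let $\varpi:S(\mathfrak g)\to U(\mathfrak g)$ be symmetrization.

**Theorem A.** *Let $\mathfrak g$ be any simple Lie algebra. The Poisson centralizer of $Q_\mu$ in $S(\mathfrak g)$ equals $A_\mu$ if and only if $\mu$ is regular. For every regular $\mu$, the algebra $A_\mu$ has exactly one quantization, namely the centralizer of $\varpi(Q_\mu)$ in $U(\mathfrak g)$.*

Uniqueness can fail for singular $\mu$ (§5).

**Theorem B.** *If $\mathfrak g$ has type $B$, $D$ or $G_2$, then $\operatorname{gr}\mathcal A_\mu=A_\mu$ for every $\mu\in\mathfrak g$. Hence the FFTL conjecture holds for all classical Lie algebras.*

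We do not settle the conjecture for singular $\mu$ in types $F_4$, $E_6$, $E_7$, $E_8$.

The orthogonal case has two difficulties that are absent in types $A$ and $C$. First, $A_\mu$ need not be a polynomial algebra, or even normal (§5). Second, the known explicit generators of $\mathfrak z$ [M1, Y] come from the *inverse* of the characteristic polynomial, which hides the relations. The next formula removes the second difficulty.

Let $F_{ij}=E_{ij}-E_{ji}\in\mathfrak{so}_N$, with $N\ge5$. For $I\subset\{1,\dots,N\}$ of even size, let $\mathrm{Pf}_I$ be the Pfaffian of $(F_{ij}[-1])_{i,j\in I}$, with $\mathrm{Pf}_\emptyset=1$. The factors in each of its terms commute. Adjoin $\tau$ with $[\tau,X[k]]=-kX[k-1]$.

**Theorem C.** *Define $S_d\in U(\mathfrak g_-)$ by*
$$\mathcal L:=\sum_{|I|\ \mathrm{even},\ |I|<N}\mathrm{Pf}_I\;\tau^{N-1-|I|}\;\mathrm{Pf}_I=\sum_{d=0}^{N-1}S_d\,\tau^{N-1-d}.$$
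*Then all $S_d$ lie in $\mathfrak z$. Those with $d$ even, together with $\mathrm{Pf}=\mathrm{Pf}_{\{1,\dots,N\}}$ when $N$ is even, generate $\mathfrak z$ as a differential algebra for $\operatorname{ad}\tau$.*

### Results that we use

**(F1)** An element $x$ is regular exactly when the gradients $\nabla P_i(x)$ are independent, and they then form a basis of $\mathfrak g_x$ [K2].

**(F2)** For regular $\mu$, the algebra $A_\mu$ is freely generated by the $P_{i,j}$ and is maximal Poisson-commutative [PY]. The map $\mathfrak g\to\operatorname{Spec}A_\mu$ is surjective [Mo, Theorem 1.2].

**(F3)** For every $\mu$, one has $\operatorname{trdeg}A_\mu=\frac12\dim G\mu+r$. If $\mu$ and all $x+z\mu$ with $z\in\mathbb C$ are regular, then the $dP_{i,j}$ are independent at $x$. This is Bolsinov's criterion [MY, Lemma 2.1] combined with the equality $\operatorname{ind}\mathfrak g_\mu=r$ (see [CM]).

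**(F4)** Any elements of $\mathfrak z$ with symbols $P_1[-1],\dots,P_r[-1]$ generate $\mathfrak z$ as a differential algebra, and such elements exist [FF]. Since $\rho\circ\operatorname{ad}\tau=u^2\partial_u\circ\rho$, the coefficients of their images generate $\mathcal A_\mu$.

## 2. Proof of Theorem A

The main case is that of a regular nilpotent element $\mu=e$, which we treat in §§2.1–2.4. We find one fibre of $\mathfrak g\to\operatorname{Spec}A_e$ on whose components the flows of $Q_e$ have no nonconstant first integral. Put $m_i=d_i-1$.

### 2.1. The fibres

For $x\in\mathfrak g$ let $L(z)=x+ze$, so that $P_i(L(z))=\sum_{j\ge1}P_{i,j}(x)z^{d_i-j}$. Let $\mathcal P$ be the space of monic polynomials of degree $h-1$ with distinct roots. For $p\in\mathcal P$ consider the fibre
$$X_p=\{x:\ P_i(L(z))=0\ \text{ for } i<r,\quad P_r(L(z))=p(z)\}.$$
It is nonempty by (F2).

By [K1], a Cartan subalgebra $\mathfrak h$ contains a regular element $v$ with $P_i(v)=0$ for $i<r$ and $P_r(v)=1$. By (F1), the vectors $v_i=\nabla P_i(v)$ form a basis of $\mathfrak h$.

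**Lemma 1.** *If $x\in X_p$, then $L(z)$ is regular for all $z$, and $\mathfrak g_x\cap\mathfrak g_e=0$.*

*Proof.* If $p(z)\ne0$, then $L(z)$ has the same invariants as $p(z)^{1/h}v$, so it is regular semisimple. An element of $\mathfrak g_x\cap\mathfrak g_e$ is therefore semisimple. All elements of $\mathfrak g_e$ are nilpotent, so it is zero.

If $p(z)=0$, then $L(z)$ is nilpotent, and $\nabla P_r(L(z))\neq0$ because $p'(z)\ne0$. This gradient has weight $2(h-1)$ for an $\mathfrak{sl}_2$-triple through $L(z)$. The highest root has height $h-1$, and the labels of a weighted Dynkin diagram are at most $2$. So all labels equal $2$, and $L(z)$ is regular. ∎

By (F3), the scheme $X_p$ is smooth of pure dimension $\dim\mathfrak g-\sum d_i=\sum m_i$. Let $X$ be a connected component.

### 2.2. Linearization

We use the classical eigenvector method for Lax equations (cf. [G]).

Let $C$ be the smooth projective curve $y^h=p(z)$. It has one point $\infty$ over $z=\infty$, where $z$ and $y$ have poles of orders $h$ and $h-1$. Cover $C$ by $C_+=C\setminus\{\infty\}$ and $C_-=C\setminus\{z=0\}$.

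Every Borel subalgebra $\mathfrak b$ has a canonical projection onto $\mathfrak h$. The variety of pairs $(a,\mathfrak b)$ with $a\in\mathfrak b$ regular is thereby identified with $\mathfrak g_{\rm reg}\times_{\mathfrak h/W}\mathfrak h$; this is the standard description of the Grothendieck–Springer resolution over the regular locus. Apply it to $(L(z),yv)$ on $C_+$ and to $(L(z)/z,\,yv/z)$ on $C_-$. The resulting Borel subalgebras agree on the overlap, so we obtain a morphism
$$\beta:X\times C\to G/B .$$
Pull back the torus bundle $G/[B,B]\to G/B$. If $\Gamma\subset\mathfrak h$ is the cocharacter lattice, this gives, after a translation, a morphism
$$\Psi:X\to\mathcal J:=\operatorname{Pic}^0(C)\otimes\Gamma,\qquad \operatorname{Lie}\mathcal J=H^1(C,\mathcal O)\otimes\mathfrak h .$$
It is constant on the orbits of the connected centralizer $G_e^\circ$.

Let $\xi_i$ be the Hamiltonian vector field of $P_{i,2}$. It is tangent to $X$. Let $\kappa_m\in H^1(C,\mathcal O)$ be the Čech class of the function $y^mz^{1-m}$ on $C_+\cap C_-$.

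**Lemma 2.** *We have $d\Psi(\xi_i)=\pm\kappa_{m_i}\otimes v_i$ everywhere on $X$. Moreover $\kappa_m\ne0$ for $2\le m\le h-1$.*

*Proof.* Write $\nabla P_i(L(z))=\sum_{j\geq1} M_jz^{d_i-j}$, where $M_j=\nabla P_{i,j}(x)$. Put
$$M^+=zM_1+M_2,\qquad M^-=M^+-z^{2-d_i}\nabla P_i(L(z)).$$
Then $M^\pm$ is regular on $C_\pm$. Since $\nabla P_i(L)$ commutes with $L$,
$$[M^+,L]=[M^-,L]=[M_2,x],$$
which is $\xi_i(x)$ up to sign.

So the first-order deformation of $\beta(x,\cdot)$ along this vector is the action of $1+\varepsilon M^\pm$ over $C_\pm$. These actions identify the deformed torus bundle with the original one over $C_+$ and over $C_-$. The two identifications differ by the projection of $M^+-M^-\in\mathfrak b$ to $\mathfrak h$, which is
$$z^{2-d_i}\nabla P_i(yv)=y^{m_i}z^{1-m_i}v_i .$$

For $2\le m\le h-1$, the forms $z^k\,dz/y^m$ with $0\le k\le m-2$ are holomorphic on $C$. The Serre pairing of $\kappa_m$ with the last of them is, up to sign, $\operatorname{Res}_\infty dz/z=-h\ne0$. ∎

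### 2.3. Choice of the fibre

**Lemma 3.** *There is $p\in\mathcal P$ such that every abelian subvariety of $\mathcal J$ whose Lie algebra contains all $\kappa_{m_i}\otimes v_i$ has dimension at least $\sum(m_i-1)$.*

*Proof.* Let $\zeta=e^{2\pi\sqrt{-1}/h}$. For $2\le m\le h-1$, let $H_m\subset H^1(C,\mathbb C)$ be the $\zeta^m$-eigenspace of $y\mapsto\zeta y$. The braid group $\pi_1(\mathcal P)$ acts irreducibly on $H_m$ [Mc, §§4–5]. Indeed, up to duality this is the reduced Burau representation on $h-1$ strands at a parameter $q$ with $q^{h-1}\ne1$.

Identify $H^1(C,\mathcal O)$ with $H^{0,1}$. Then $\kappa_m\in H_m\cap H^{0,1}$. The forms listed above show that this space has dimension at least $m-1$.

On the universal cover $\widetilde{\mathcal P}$, identify all the spaces $H^1(C,\mathbb Q)$ by parallel transport. Then $\kappa_m$ becomes a real-analytic map $\widetilde{\mathcal P}\to H_m$. Its values span a nonzero subspace, which is monodromy invariant because $\kappa_m$ is single-valued over $\mathcal P$. Hence they span $H_m$.

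For a rational subspace $V\subset H^1(C,\mathbb Q)\otimes\Gamma$, consider the set of points of $\widetilde{\mathcal P}$ at which all $\kappa_{m_i}\otimes v_i$ lie in $V_{\mathbb C}$. It is real analytic, so it is either everything or of measure zero. Choose a point outside the countably many sets of the second kind.

At this point, any $V_{\mathbb C}$ containing the given vectors contains $H_{m_i}\otimes v_i$ for all $m_i\ge2$. The Lie algebra of an abelian subvariety has the form $V_{\mathbb C}\cap(H^{0,1}\otimes\mathfrak h)$ with $V$ rational. Since the $v_i$ are independent, the bound follows. ∎

Fix this $p$.

**Lemma 4.** *A regular function on $X$ annihilated by the Hamiltonian vector fields of $Q_e$ is constant.*

*Proof.* Otherwise some level set has an irreducible component $Z$ of dimension $\sum m_i-1$. The $P_{i,1}$ span $\mathfrak g_e$, so $Z$ is stable under $G_e^\circ$. It is also stable under the local flows of the $\xi_i$.

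By Lemma 2, the Zariski closure of $\Psi(Z)$ is stable under the one-parameter groups of translations generated by the $\kappa_{m_i}\otimes v_i$. Its stabilizer is an algebraic subgroup of $\mathcal J$. Lemma 3 therefore gives $\dim\Psi(Z)\ge\sum m_i-r$.

By Lemma 1, the fibres of $\Psi|_Z$ contain $G_e^\circ$-orbits of dimension $r$. Thus $\dim Z\ge\sum m_i$, a contradiction. ∎

### 2.4. From one fibre to the centralizer

Let $w_1,\dots,w_b$ be the functions $P_{i,j}$ minus their values on $X$. Choose a polynomial $s$ equal to $1$ on $X$ and to $0$ on the other components of $X_p$. In the domain $\mathbb C[\mathfrak g][1/s]$, let $I=(w_1,\dots,w_b)$. By smoothness,
$$\bigoplus_k I^k/I^{k+1}=\mathbb C[X][w_1,\dots,w_b].$$
The Hamiltonian vector fields of $A_e$ annihilate the $w$'s, so they act on this ring coefficientwise.

Let $f\in S(\mathfrak g)$ commute with $Q_e$, and suppose that $f-a\in I^k$ for some $a\in A_e$. By Lemma 4, the class of $f-a$ in $I^k/I^{k+1}$ has constant coefficients. Hence $f\in A_e+I^{k+1}$. By induction, $f\in A_e+I^k$ for all $k$. Therefore
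$$\{A_e,f\}\subset\bigcap_kI^k=0,$$
and $f\in A_e$ by maximality (F2).

### 2.5. Arbitrary $\mu$, and uniqueness

Let $c_k(\mu)$ be the dimension of the centralizer of $Q_\mu$ in $S^k(\mathfrak g)$. It is upper semicontinuous in $\mu$ and invariant under $G\times\mathbb C^\times$. If $\mu$ is regular, contracting the Kostant slice shows that $e\in\overline{\mathbb C^\times G\mu}$. By §2.4 and (F2),
$$c_k(\mu)\le c_k(e)=\dim\big(A_e\cap S^k(\mathfrak g)\big)=\dim\big(A_\mu\cap S^k(\mathfrak g)\big).$$
The centralizer is graded and contains $A_\mu$, so it equals $A_\mu$.

If $\mu$ is singular, the centralizer contains $\mathfrak g_\mu$, of dimension greater than $r$. The linear part of $A_\mu$ has dimension at most $r$, so the two algebras differ.

Finally, we deduce uniqueness as in [V, R1]. Let $\mu$ be regular and let $\mathcal A$ be any quantization. It contains $\mathfrak g_\mu$. For a quadratic $f\in Q_\mu$, it contains $\varpi(f)+a$ for some $a\in\mathfrak g$. Both this element and $\varpi(f)$ commute with $\mu\in\mathfrak g_\mu$. So $a\in\mathfrak g_\mu$, and $\varpi(f)\in\mathcal A$.

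Thus $\mathcal A$ lies in the centralizer $\mathcal C$ of $\varpi(Q_\mu)$. Since $\operatorname{gr}\mathcal C$ centralizes $Q_\mu$, we have $\operatorname{gr}\mathcal C\subset A_\mu=\operatorname{gr}\mathcal A$. Hence $\mathcal A=\mathcal C$. A quantization exists by [FFT], so Theorem A is proved. ∎

## 3. Proof of Theorem C

We have
$$[F_{ij},F_{kl}]=\delta_{jk}F_{il}-\delta_{ik}F_{jl}-\delta_{jl}F_{ik}+\delta_{il}F_{jk}.$$
At the critical level, $[F_{12}[1],F_{12}[-1]]=N-2$. Regard $\mathrm{Pf}_I$ as antisymmetric in the ordered list $I$. Below, $J$ runs over subsets of $\{3,\dots,N\}$, and $M=N-2-|J|$.

### 3.1. An identity

We use exterior calculus, in the spirit of Itoh and Umeda [IU]. Take Grassmann variables $\theta_i,\eta_i$ for $1\le i\le N$. Let $\int$ extract the coefficient of $\prod_i\theta_i\eta_i$. Put
$$\psi_i=\theta_i+\eta_i,\qquad \bar\psi_i=\theta_i-\eta_i,\qquad \Theta=\sum_i\theta_i\eta_i=-\tfrac12\sum_i\psi_i\bar\psi_i .$$

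**Lemma 5.** *The following element is zero:*
$$\mathcal W=\sum_{|J|\ \mathrm{even}}\big(\mathrm{Pf}_{12J}\tau^M\mathrm{Pf}_J-\mathrm{Pf}_J\tau^M\mathrm{Pf}_{12J}\big)+\sum_{|J|\ \mathrm{odd}}\big(\mathrm{Pf}_{2J}\tau^M\mathrm{Pf}_{1J}-\mathrm{Pf}_{1J}\tau^M\mathrm{Pf}_{2J}\big).$$

*Proof.* For $k\ge1$, summing over all $i,j$, set
$$A_k=\tfrac12\Theta^{k-1}\sum F_{ij}[-k]\theta_i\theta_j,\qquad B_k=-\tfrac12\Theta^{k-1}\sum F_{ij}[-k]\eta_i\eta_j,$$
$$H_k=-\Theta^{k-1}\sum F_{ij}[-k]\theta_i\eta_j .$$
The commutation relations give
$$[A_k,B_l]=H_{k+l},\qquad [H_k,A_l]=2A_{k+l},\qquad [H_k,B_l]=-2B_{k+l}.$$
Elements with the same letter commute. Also $[\Theta\tau,A_k]=kA_{k+1}$, and likewise for $B_k$ and $H_k$. Hence, for the standard basis $\mathsf e,\mathsf f,\mathsf h$ of $\mathfrak{sl}_2$, the assignment
$$\mathsf es^k\mapsto A_k,\qquad\mathsf fs^k\mapsto B_k,\qquad\mathsf hs^k\mapsto H_k,\qquad s^2\partial_s\mapsto\Theta\tau$$
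is a homomorphism from the positively graded Lie algebra $s\,\mathfrak{sl}_2[s]\oplus\mathbb Cs^2\partial_s$. It extends to the graded completion of the enveloping algebra, because Grassmann degree is bounded.

In that completion $e^{\mathsf es}e^{s^2\partial_s}e^{\mathsf fs}=g(s)\,e^{s^2\partial_s}$, where
$$g(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ s/(1-s)&1\end{pmatrix},\qquad g(s)\binom11=\frac1{1-s}\binom11 .$$
So the coefficients of $\log g(s)$ lie in the stabilizer of this line, which is spanned by $\mathsf e+\mathsf f$ and $\mathsf h-\mathsf e+\mathsf f$. The corresponding images are
$$A_k+B_k=\tfrac12\Theta^{k-1}\sum F_{ij}[-k]\psi_i\bar\psi_j,\qquad H_k-A_k+B_k=-\tfrac12\Theta^{k-1}\sum F_{ij}[-k]\psi_i\psi_j .$$
Thus each monomial of $e^{A_1}e^{\Theta\tau}e^{B_1}$ contains at least as many $\psi$'s as $\bar\psi$'s. Consequently
$$\int\psi_1\psi_2\,e^{A_1}e^{\Theta\tau}e^{B_1}=0. \tag{1}$$

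For $I=(i_1<\dots<i_k)$ of even size, we have
$$e^{A_1}=\sum_I\mathrm{Pf}_I\,\theta_{i_1}\cdots\theta_{i_k},\qquad e^{B_1}=\sum_I\mathrm{Pf}_I\,\eta_{i_k}\cdots\eta_{i_1}.$$
The four terms $\theta_1\theta_2$, $\eta_1\eta_2$, $\theta_1\eta_2$, $\eta_1\theta_2$ of $\psi_1\psi_2$ therefore contribute to (1), respectively,
$$\sum\mathrm{Pf}_J\tau^M\mathrm{Pf}_{12J},\quad-\sum\mathrm{Pf}_{12J}\tau^M\mathrm{Pf}_J,\quad-\sum\mathrm{Pf}_{2J}\tau^M\mathrm{Pf}_{1J},\quad\sum\mathrm{Pf}_{1J}\tau^M\mathrm{Pf}_{2J}.$$
So (1) says that $-\mathcal W=0$. ∎

### 3.2. Centrality

The $\mathrm{Pf}_I$ with $|I|=k$ transform as an orthonormal basis of $\Lambda^k\mathbb C^N$. Hence $\mathcal L$ is $\mathfrak g$-invariant, and $\mathrm{Pf}_I$ commutes with $F_{ij}[0]$ for $i,j\in I$.

Put $Y=F_{12}[1]$. Together with $\mathfrak g$, it generates $\mathfrak g[t]$. Work at the critical level, modulo the left ideal generated by $\mathfrak g[t]$. This ideal is stable under right multiplication by $\tau$, so it suffices to show $Y\mathcal L\equiv0$. Note that $[Y,\tau^m]=m\tau^{m-1}F_{12}[0]$ and that $\tau$ commutes with $\mathfrak g$.

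The terms of $\mathcal L$ with $1,2\notin I$ contribute zero.

*Terms with $I=12J$.* Expand
$$\mathrm{Pf}_{12J}=F_{12}[-1]\,\mathrm{Pf}_J-\sum_{j\ne k\in J}F_{1j}[-1]F_{2k}[-1]\frac{\partial\,\mathrm{Pf}_J}{\partial F_{jk}[-1]} .$$
We have
$$[Y,F_{1j}[-1]F_{2k}[-1]]=F_{jk}[-1]-F_{2k}[-1]F_{2j}[0]+F_{1j}[-1]F_{1k}[0].$$
By Euler's identity, $[Y,\mathrm{Pf}_{12J}]$ equals $M\,\mathrm{Pf}_J$ plus terms ending in $F_{1k}[0]$ or $F_{2k}[0]$ with $k\in J$. These last factors commute with $\mathrm{Pf}_{12J}$. For $M=0$ this recovers Molev's result that $\mathrm{Pf}\in\mathfrak z$ [M1]. For $M\ge1$, the contribution to $Y\mathcal L$ is
$$M\big(\mathrm{Pf}_J\tau^{M-1}\mathrm{Pf}_{12J}+\mathrm{Pf}_{12J}\tau^{M-1}\mathrm{Pf}_J\big). \tag{2}$$

*Terms with $I=1J$ or $I=2J$.* For $a=1,2$ write $\mathrm{Pf}_{aJ}=\sum_{j\in J}\epsilon_jF_{aj}[-1]\mathrm{Pf}_{J\setminus j}$, with $\epsilon_j=\pm1$. Then
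$$[Y,\mathrm{Pf}_{1J}]=-\sum_j\epsilon_j\mathrm{Pf}_{J\setminus j}F_{2j}[0],\qquad[Y,\mathrm{Pf}_{2J}]=\sum_j\epsilon_j\mathrm{Pf}_{J\setminus j}F_{1j}[0].$$
Moreover,
$$[F_{2j}[0],\mathrm{Pf}_{1J}]=-[F_{1j}[0],\mathrm{Pf}_{2J}]=\epsilon_j\mathrm{Pf}_{12(J\setminus j)},$$
$$[F_{12}[0],\mathrm{Pf}_{1J}]=-\mathrm{Pf}_{2J},\qquad[F_{12}[0],\mathrm{Pf}_{2J}]=\mathrm{Pf}_{1J}.$$
So these two terms together contribute
$$-2\sum_{j\in J}\mathrm{Pf}_{J\setminus j}\tau^M\mathrm{Pf}_{12(J\setminus j)}+M\big(\mathrm{Pf}_{2J}\tau^{M-1}\mathrm{Pf}_{1J}-\mathrm{Pf}_{1J}\tau^{M-1}\mathrm{Pf}_{2J}\big). \tag{3}$$

Each even set $J'$ occurs as $J\setminus j$ exactly $N-2-|J'|$ times. Adding (2) and (3) therefore gives $Y\mathcal L\equiv\partial_\tau\mathcal W$, where $\partial_\tau$ is the derivation that kills $\mathfrak g_-$ and sends $\tau$ to $1$. By Lemma 5 this is zero, so $S_d\in\mathfrak z$.

Identify $F_{ij}$ with the coordinate $x_{ij}$ on skew matrices. Since
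$$\det(y-x)=\sum_Iy^{N-|I|}\mathrm{Pf}_I(x)^2, \tag{4}$$
the symbol of $S_d$ for even $d$ is the coefficient of $y^{N-d}$ in the characteristic polynomial. The generation statement follows from (F4). ∎

## 4. Proof of Theorem B

In §§4.1–4.4, let $\mathfrak g=\mathfrak{so}(V)=\Lambda^2V$, where $V=\mathbb C^N$, and let $\mu$ be arbitrary. We find generators of $A_\mu$ whose lifts generate $\mathcal A_\mu$, and for which all relations take place in the symmetric algebra of an abelian subalgebra.

The divisibility and perfect-square conditions that appear below are familiar, at the classical level, from parabolic Hitchin maps [BK, BDDP]. The main point here is to lift them to $U(\mathfrak g)$.

### 4.1. Divisibility

Let $\lambda_1(c)\ge\lambda_2(c)\ge\cdots$ be the sizes of the Jordan blocks of $\mu$ with eigenvalue $c$, padded with zeros. Put
$$\nu_j(c)=\sum_{i>j}\lambda_i(c),\qquad D_j(y)=\prod_c(y-c)^{\nu_j(c)},\qquad\delta_j=\deg D_j .$$
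Abbreviate $\lambda_j=\lambda_j(0)$ and $\nu_j=\nu_j(0)$, and put $\sigma_j=\lambda_1+\dots+\lambda_j$. Let $\ell$ be the number of positive $\lambda_j$, and let $\ell'$ be the number of $\lambda_j\ge2$.

The eigenvalues $c$ and $-c$ have the same blocks, and positive even parts of $\lambda$ have even multiplicity. Thus $D_j/y^{\nu_j}$ is an even polynomial, and modulo $2$,
$$\sigma_j\equiv N-\delta_j,\qquad \ell\equiv N.$$

The subspace $K=\ker\mu\cap\operatorname{im}\mu$ is isotropic. Hence $\mathfrak a=\Lambda^2K$ is an abelian subalgebra of $\mathfrak g$. We identify $S(\mathfrak a)$ with $U(\mathfrak a)$, and write $U_j$ for the PBW filtration of $U(\mathfrak g)$.

Write $\rho(\mathrm{Pf}_I)=\sum_a\mathrm{Pf}_{I,a}u^a$. Summing over all even $I$, define
$$\Phi_{a,b}(y)=\sum_Iy^{N-|I|}\,\mathrm{Pf}_{I,a}\mathrm{Pf}_{I,b}\in U_{a+b}[y].$$
Its degree in $y$ is at most $N-a-b$.

**Lemma 6.** *Let $j=a+b$. Then $D_j$ divides $\Phi_{a,b}$. If $j\le\ell'$, the coefficient of $y^{\nu_j}$ in $\Phi_{a,b}$ lies in $S^j(\mathfrak a)$.*

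*Proof.* Put $A=\frac12\sum F_{ik}\theta_i\theta_k$ and $B=-\frac12\sum F_{ik}\eta_i\eta_k$. The expansions in §3.1 give
$$\Phi_{a,b}(y)=\int\frac{A^a}{a!}\frac{B^b}{b!}\exp\Big(-\tfrac12\sum\psi_i(y-\mu)_{ik}\bar\psi_k\Big).$$
Let $R(y)=(y-\mu)^{-1}$. The integral of this exponential against $2j$ of the variables $\psi,\bar\psi$ vanishes unless there are $j$ of each kind. In that case it is a constant times $D_0(y)$ times the corresponding $j\times j$ minor of $R(y)$.

Thus $\Phi_{a,b}$ is obtained from the tensor $D_0(y)\Lambda^jR(y)\in V^{\otimes2j}[y]$ in two steps. One first applies a fixed linear combination of permutations of tensor factors, with image in $(\Lambda^2V)^{\otimes j}$. One then multiplies in $U(\mathfrak g)$.

For a single Jordan block, every minor of the resolvent is a polynomial divided by the characteristic polynomial of that block. Hence $\Lambda^jR$ has a pole of order at most $\lambda_1(c)+\dots+\lambda_j(c)$ at $c$. This proves the divisibility.

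Let $j\le\ell'$. A pole of order $\sigma_j$ at $0$ arises only by taking one entry from each of $j$ distinct nilpotent blocks, of sizes $\lambda_1,\dots,\lambda_j$. On a block of size $\alpha\geq 2$, the leading coefficient of $R$ is $\mu^{\alpha-1}$, whose image lies in $K$. So the leading coefficient of $\Lambda^jR$ has image in $\Lambda^jK$. Since $R(y)^T=-R(-y)$, this coefficient is symmetric or skew, and it therefore lies in $K^{\otimes2j}$. The resulting tensor lies in $\mathfrak a^{\otimes j}$, as required. ∎

### 4.2. Generators

Write $\det(y-\mu-ux)=\sum_j\chi_j(y)u^j$. For even $N$, also write $\mathrm{Pf}(\mu+ux)=\sum_a\pi_au^a$. The factors in each term of a Pfaffian commute, so
$$\rho(\mathrm{Pf})=\sum_a\hat\pi_au^a,\qquad \hat\pi_a=\varpi(\pi_a).$$
We have $\pi_a=0$ for $a<\ell/2$, and $\pi_{\ell/2}$ is a constant times the Pfaffian of the skew form $x$ restricted to $\ker\mu$.

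For $1\le j\le N$, let $\hat\chi_j(y)$ consist of the terms with exponent $\equiv N\pmod 2$ in the Laurent polynomial
$$\sum_{a+b+k=j}\frac{b(b+1)\cdots(b+k-1)}{k!}\;y\,\partial_y^k\big(y^{-1}\Phi_{a,b}(y)\big). \tag{5}$$

Move $\tau$ to the right in $\mathcal L$ and use $\rho\circ\operatorname{ad}\tau=u^2\partial_u\circ\rho$. This shows that, for even $d<N$, the coefficient of $y^{N-d}$ in $\hat\chi_j$ is the coefficient of $u^j$ in $\rho(S_d)$.

Nonpositive powers of $y$ occur only for even $N$ and come from $|I|=N$. Their coefficients are polynomials in the $\hat\pi_a$. By Theorem C, the coefficients of the $\hat\chi_j$, together with the $\hat\pi_a$, therefore generate $\mathcal A_\mu$. By (4), the image of $\hat\chi_j$ in $U_j/U_{j-1}$ is $\chi_j$.

**Lemma 7.** *We have $\chi_j=D_jG_j$ and $\hat\chi_j=D_j\hat G_j$, where $G_j$ is a polynomial and $\hat G_j$ is a Laurent polynomial. Moreover:*

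1. *If $N$ is odd or $j\le\ell$, then $\hat G_j$ is a polynomial.*
2. *If $N$ is even and $j\ge\ell$, the coefficients of nonpositive powers of $y$ in $\hat G_j$ are polynomials in the $\hat\pi_a$.*
3. *If $j\le\ell'$, then $\hat G_j(0)=G_j(0)\in S^j(\mathfrak a)$.*

*Proof.* The statement about $\chi_j$ follows from Lemma 6 by taking symbols.

The operator $y\partial_y^ky^{-1}$ lowers the order of vanishing at any point by at most $k$. By Lemma 6, the terms of (5) with given $k$ vanish at $c$ to order at least
$$\nu_{j-k}(c)-k\ \ge\ \nu_j(c)+k\big(\lambda_j(c)-1\big).$$
This is at least $\nu_j(c)$ whenever $\lambda_j(c)\ge1$. If $\lambda_j(c)=0$, then $\nu_j(c)=0$. This proves the divisibility and item 1.

In item 2 we have $D_j(0)\ne0$, so it suffices to expand $1/D_j$ as a power series in $y$.

In item 3 we have $\lambda_j\ge2$, so only $k=0$ contributes to the coefficient of $y^{\nu_j}$. By Lemma 6 that coefficient lies in $S^j(\mathfrak a)$, and hence equals its symbol. ∎

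The only nonnegative powers of $y$ that can occur in $G_j$ or $\hat G_j$ are
$$y^{N-\delta_j-d},\qquad d\text{ even},\quad j\le d\le N-\delta_j .$$
Let $\mathcal G$ be the list of the corresponding coefficients of $G_1,\dots,G_N$. For even $N$, modify the list by deleting $G_j(0)$ for $j\ge\max(\ell,1)$ and adding $\pi_a$ for $\max(\ell/2,1)\le a\le N/2$.

The list $\mathcal G$ generates $A_\mu$. By Lemma 7, the corresponding list $\hat{\mathcal G}$ of lifts generates $\mathcal A_\mu$.

Put $\gamma_j=G_j(0)$, with $\gamma_0=1$. Let $\mathcal G_0\subset\mathcal G$ consist of the $\gamma_j$ with $1\le j\le\ell'$ and $\sigma_j$ even. If $N$ is even and $\ell=\ell'>0$, replace $\gamma_\ell$ here by $\pi_{\ell/2}$. In that case $\ker\mu=K$, so $\pi_{\ell/2}\in S(\mathfrak a)$, and its square is a nonzero multiple of $\gamma_\ell$.

*Every member of $\mathcal G_0$ lies in $S(\mathfrak a)$ and equals its lift.* Thus the graded algebra $\mathcal R=\mathbb C[\mathcal G_0]$ is a subalgebra of both $A_\mu$ and $\mathcal A_\mu$.

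### 4.3. Counting

Let $2q$ be the number of positive even parts of $\lambda$ that are preceded by an even number of odd parts.

**Lemma 8.** $|\mathcal G|=\operatorname{trdeg}A_\mu+q$.

*Proof.* Let $o$ be the number of odd parts of $\lambda$. The number of $j\in[1,\ell]$ with $\sigma_j$ even is
$$\epsilon=2q+\lfloor o/2\rfloor .$$
Recall that $r=\lfloor N/2\rfloor$. Before its modification, the list has length
$$r(r+1)-\sum_{j=1}^N\Big(r-\Big\lfloor\frac{N-\delta_j}2\Big\rfloor\Big).$$
For odd $N$, the summand is $\lfloor\delta_j/2\rfloor$, and $\delta_j$ is odd for $\epsilon$ values of $j$. For even $N$, the summand is $\lceil\delta_j/2\rceil$, and $\delta_j$ is odd for $\ell-\epsilon$ values of $j$. The modification then shortens the list by $(N-\ell)/2$. In both cases,
$$2|\mathcal G|=\dim\mathfrak g+r-\sum_{j\ge1}\delta_j+\epsilon .$$

The centralizer of $\mu$ in $\mathfrak{gl}_N$ has dimension $N+2\sum_{j\ge1}\delta_j$. The standard formula for orthogonal centralizers then gives
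$$\dim\mathfrak g_\mu=\tfrac12\Big(N+2\sum_{j\ge1}\delta_j-o\Big)=\sum_{j\ge1}\delta_j+r-\lfloor o/2\rfloor .$$
By (F3),
$$2\operatorname{trdeg}A_\mu=\dim\mathfrak g+r-\sum_{j\ge1}\delta_j+\lfloor o/2\rfloor .$$
Subtracting proves the lemma. ∎

**Lemma 9.** $\operatorname{trdeg}\mathcal R\le|\mathcal G_0|-q$.

*Proof.* Suppose that a positive even value $\alpha$ occupies exactly the positions $j+1,\dots,j+2k$ of $\lambda$, and that $\sigma_j$ is even. Then $j$ is even. The numbers $k$ arising in this way add up to $q$. So it suffices to show that $\gamma_{j+1},\dots,\gamma_{j+2k}$ generate an extension of $\mathbb C[\gamma_j]$ of transcendence degree at most $k$.

Decompose the generalized kernel of $\mu$ into an orthogonal sum of $\mu$-stable spaces $V_n$, where $V_n$ has only blocks of size $n$. Let $T_n$ equal $\mu^{n-1}$ on $V_n$ and zero on $V_n^\perp$. It is a nondegenerate tensor in $(\operatorname{im}T_n)^{\otimes2}$, and it is skew for even $n$. Put $T'=\sum_{n>\alpha}T_n$, which has rank $j$.

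We have
$$\chi_m=(-1)^mD_0\operatorname{tr}\big(\Lambda^mR(y)\,\Lambda^mx\big).$$
By the description of leading coefficients in Lemma 6, $\gamma_{j+i}$ is therefore a nonzero multiple of the coefficient of $v^jw^i$ in
$$\det\big(1+(vT'+wT_\alpha)x\big),\qquad 0\le i\le 2k.$$

Choose bases of $\operatorname{im}T'$ and $\operatorname{im}T_\alpha$. Let $t'$ and $t''$ be the invertible matrices of these two tensors. Let $\xi$ be the matrix of the skew form $x$ on the direct sum of the two spaces. The determinant above equals $\det(1+(vt'\oplus wt'')\xi)$. Its coefficient of $v^j$ is
$$\det t'\,\det t''\;w^{2k}\det\big(\xi+(0\oplus(wt'')^{-1})\big).$$

The last matrix is skew and has even size. Taking its Pfaffian, we see that the expression is a square $(a_0+a_1w+\dots+a_kw^k)^2$, with $a_i\in S(\mathfrak a)$. Since $a_0^2$ is a multiple of $\gamma_j$, the element $a_0$ is algebraic over $\mathbb C[\gamma_j]$, and the claim follows. ∎

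### 4.4. Conclusion in types $B$ and $D$

Let $b_1,\dots,b_n$ be the members of $\mathcal G\setminus\mathcal G_0$. By Lemmas 8 and 9,
$$\operatorname{trdeg}\mathcal R+n\le\operatorname{trdeg}A_\mu .$$
Since $A_\mu=\mathcal R[b_1,\dots,b_n]$, the $b_i$ are algebraically independent over $\mathcal R$.

Every nonzero element of $\mathcal A_\mu$ is a polynomial in the commuting lifts $\hat b_i$, with coefficients in $\mathcal R$. Take the top-degree part of this polynomial and substitute $b_i$ for $\hat b_i$. By algebraic independence the result is nonzero, so it is the symbol of the given element. It lies in $A_\mu$. Conversely, every homogeneous element of $A_\mu$ arises in this way. Hence $\operatorname{gr}\mathcal A_\mu=A_\mu$.

### 4.5. Type $G_2$

Choose the generators in (F4) homogeneous in $t$. Let $\hat P_{i,j}\in U_j$ be the coefficients of their images under $\rho$. There are eight with $j\geq1$, since $(d_1,d_2)=(2,6)$. Each depends on $\mu$ equivariantly and homogeneously of degree $d_i-j$. For nilpotent $\mu$, it therefore has weight $2(d_i-j)$ for an $\mathfrak{sl}_2$-triple through $\mu$.

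The regular case is known, and $\mu=0$ is immediate. Otherwise $\dim G\mu$ is $10$, $8$ or $6$. The last two orbits are nilpotent, and the largest weights in $\mathfrak g$ are $3$ and $2$ respectively.

- In all three cases, $\hat P_{2,1}\in\mathbb C+\mathbb C\hat P_{1,1}$ by (F1).
- In dimensions $8$ and $6$, the element $\hat P_{2,2}\in U_2$ has weight $8$, so it vanishes.
- In dimension $6$, the weight-two space of $\mathfrak g$ is $\mathbb C\mu$. So $\hat P_{2,3}\in U_3$, which has weight $6$, is a multiple of $\mu^3$, and hence of $\hat P_{1,1}^3$.

The same reductions hold for the $P_{i,j}$. They leave $7$, $6$ and $5$ generators respectively, which is $\operatorname{trdeg}A_\mu$ by (F3). The remaining symbols are thus algebraically independent, and $\operatorname{gr}\mathcal A_\mu=A_\mu$ as in §4.4. Theorem B is proved. ∎

## 5. Two examples

**Uniqueness can fail for singular $\mu$.** Let $\mu\in\mathfrak{so}_7$ be nilpotent of type $(3,3,1)$. Here $q=0$, so $\mathcal G$ freely generates $A_\mu$. The algebra $\mathfrak a$ is spanned by one element $a\in\mathfrak g_\mu$, and $\gamma_2$ is a nonzero multiple of $a^2$. The linear part of $A_\mu$ is $\mathbb C\mu$, which does not contain $a$. Replacing the generator $a^2$ of $\mathcal A_\mu$ by $a^2+ca$, for $c\in\mathbb C$, gives pairwise distinct quantizations.

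**$A_\mu$ can be non-normal.** Let $\mu\in\mathfrak{so}_{12}$ be nilpotent of type $(5,3,2,2)$. Here $q=1$. In the notation of Lemma 9, $A_\mu$ is a polynomial ring over $\mathcal R=\mathbb C[a_0^2,\,a_0a_1,\,a_1]$, the coordinate ring of the Whitney umbrella.
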